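\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[Gaussian weight with a jump of arbitrary size]{Hankel determinant for the Gaussian weight with a jump of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the $n$-dimensional Hankel determinant for the Gaussian weight with a jump in the bulk, with error $O(n^{-2})$, uniformly in the complex jump parameter. One closed formula covers both the Fisher--Hartwig regime and the theta-function regime of exponentially large jumps. An explicit product covers all values of the parameter. The proof is based on a commuting differential operator.
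\end{abstract}
\maketitle

\section{Introduction}

Fix $\lambda\in(-1,1)$, and for $\beta\in\mathbb C$ let
\begin{equation}
D_n(\beta)=\det\Big(\int_{\mathbb R}x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1},\qquad
w(x)=e^{-x^2}\begin{cases}e^{i\pi\beta},&x<\lambda\sqrt{2n},\\ e^{-i\pi\beta},&x\ge\lambda\sqrt{2n}.\end{cases}
\end{equation}
Up to normalization, this is the generating function of the number of GUE eigenvalues to the right of $\lambda\sqrt{2n}$. Since $D_n(\beta+1)=(-1)^nD_n(\beta)$, the whole parameter range is the strip $|\Re\beta|\le1/2$. Put $\sigma=1-\lambda^2$. Its and Krasovsky \cite{IK} proved, for bounded $\beta$ with $|\Re\beta|<1/4$, that $D_n(\beta)/D_n(0)=\mathcal A_n(\beta)[1+O(n^{4|\Re\beta|-1}\ln n)]$, where
\begin{equation}\label{IK}
\mathcal A_n(\beta)=G(1+\beta)G(1-\beta)\,(8n\sigma^{3/2})^{-\beta^2}e^{2in\beta(\arcsin\lambda+\lambda\sqrt\sigma)}
\end{equation}
and $G$ is the Barnes function.

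Charlier \cite{C} extended this to one-cut potentials and several Fisher--Hartwig singularities, with the same range of $\beta$ and the same error. Both papers point out that bounded $\beta$ with larger real part should be accessible; for Toeplitz determinants and finite intervals see \cite{DIK}. A jump at the edge of the spectrum is treated in \cite{BCI}.

The closest work on large jumps is that of Charlier and Dea\~no \cite{CD}, who take $\beta$ imaginary and proportional to $n$. Above a critical ratio they show that the jump acts as a hard wall. Below it they obtain only the limit of $n^{-2}\ln(D_n(\beta)/D_n(0))$, and they predict theta functions in the lower order terms. For the sine kernel, a theta-function regime was found by Bothner, Deift, Its and Krasovsky \cite{BDIK1}, and the analogue of \eqref{IK} was extended to slowly growing parameters in \cite{BDIK2,Az}.

Here we treat all $\beta$. We use the notation
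\[
N=2n,\quad y=z-\lambda,\quad P(z)=y(z^2-1),\quad Q=\frac{P-E}{y},\quad R=y(P-E).
\]
The cubic $P$ has a local maximum $E_+>0$ at $z_+\in(-1,\lambda)$ and a local minimum $E_-<0$ at $z_-\in(\lambda,1)$. For $E\in[E_-,E_+]$ let $a\le b\le c$ be the roots of $P=E$, and set
\begin{equation}\label{periods}
\begin{gathered}
\kappa(E)=\frac1\pi\int_b^\lambda\sqrt Q\,dz,\qquad
\theta(E)=\frac1\pi\int_{\max(b,\lambda)}^c\sqrt{-Q}\,dz,\\
\D(E)=27E^2(E-E_-)(E_+-E).
\end{gathered}
\end{equation}
Here $\D$ is the discriminant of $R$. The function $\theta$ increases from $0$ to $1/2$, and $\kappa$ increases from $\kappa_-<0$ to $\kappa_+>0$, with $\kappa(0)=0$ (see the appendix). The critical value of \cite{CD} is $\Im\beta=N\kappa_+$. Let $E(k)$ be the inverse of $\kappa$. The functions
\[
\vartheta(k)=\theta(E(k))+\frac{k\ln|k|-k}{\pi},\qquad \ell(k)=\ln\frac{\D(E(k))}{k^2}
\]
turn out to be real analytic on $(\kappa_-,\kappa_+)$, and we continue them to a complex neighborhood of that interval. Finally, let
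\begin{gather*}
g(u)=\frac u\pi\ln N+\frac1{2\pi i}\ln\frac{\Gamma(\hf-iu)}{\Gamma(\hf+iu)},\qquad g(0)=0,\\
\Phi_n(u)=g(u)+N\vartheta(u/N)-\frac{\ell'(u/N)}{48\pi N},\qquad X(u)=e^{2\pi i\Phi_n(u)}.
\end{gather*}
Our main result is

\begin{theorem}\label{T1}
Let $\Omega\subset(\kappa_-,\kappa_+)$ be a compact interval. Write $\beta=i\gamma$ and $k=\gamma/N$. As $n\to\infty$, uniformly for $|\Re\beta|\le1/2$ and $\Im\beta\in N\Omega$,
\begin{equation}\label{main}
\frac{D_n(\beta)}{D_n(0)}=G(1+\beta)G(1-\beta)\,N^{-\beta^2}e^{N^2F_0(k)+F_1(k)}\big[\Pi_n(\gamma)+O(n^{-2})\big],
\end{equation}
where
\begin{gather*}
F_0(k)=2\pi\int_0^k\big(\vartheta(t)-\tfrac14\big)dt,\qquad F_1(k)=\frac\pi{12}\vartheta'(k)-\frac{\ell(k)}{24},\\
\Pi_n(\gamma)=\prod_{0\le l\le\sqrt n}\Big(1+X\big(\gamma+i(l+\hf)\big)\Big)\Big(1+X\big(\gamma-i(l+\hf)\big)^{-1}\Big).
\end{gather*}
The product $\Pi_n$ is bounded. It is bounded away from zero if $|\Re\beta|\le1/2-\delta$ with $\delta>0$ fixed.
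\end{theorem}

Two special cases show how far \eqref{IK} remains valid and what replaces it.

\begin{corollary}\label{Cor}
{\rm(a)} If $|\Re\beta|\le1/2-\delta$ and $\beta=o(n)$, then
\[
\frac{D_n(\beta)}{D_n(0)}=\mathcal A_n(\beta)\exp\bigg\{\frac{i\lambda(15+2\lambda^2)}{12\sigma^{3/2}}\frac{\beta^3}{n}
+O\bigg(\frac{|\beta|^4}{n^2}+\Big(\frac{1+|\beta|}{n}\Big)^{1-2|\Re\beta|}\bigg)\bigg\}.
\]
In particular, \eqref{IK} gives the asymptotics for $\beta=o(n^{1/3})$, and the exponent $1/3$ is sharp if $\lambda\ne0$.

{\rm(b)} Let $k$ lie in a compact subset of $(\kappa_-,\kappa_+)\setminus\{0\}$. Put $E=E(k)$ and $q=e^{-\pi\theta'(E)/\kappa'(E)}$, and let $\zeta$ be the Riemann zeta function. Then
\begin{multline*}
\frac{D_n(iNk)}{D_n(0)}=\frac{e^{2\zeta'(-1)}}{N^{1/6}\D(E)^{1/24}}
\exp\Big\{2\pi N^2\int_0^k\big(\theta(E(t))-\tfrac14\big)dt\Big\}\\
\times\frac{\sum_{l\in\mathbb Z}q^{l^2}e^{2\pi ilN\theta(E)}}{q^{1/12}\prod_{l\ge1}(1-q^{2l})}\,\big[1+O(1/n)\big].
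\end{multline*}
\end{corollary}

Part (b) confirms the prediction of \cite{CD} for a pure jump and determines the constant.

Theorem \ref{T1} is deduced from a description of all the zeros of $D_n$. This description also covers the critical values $\kappa_\pm$ and the range beyond them, although there it gives a finite product and not a closed formula. Let
\[
S(m)=\ln\Gamma(m+\hf)-m\ln m+m-\hf\ln2\pi+\frac1{24m},
\]
so that $S(m)=O(m^{-3})$ for $m\ge1/2$. For $j=0,\dots,n-1$ define $\hat E_j$ by $N\theta(\hat E_j)=j+\hf$. If $\hat E_j\in[E_-/2,E_+/2]$, let $\hat\nu_j$ be the root of
\begin{equation}\label{nubulk}
\Phi_n(\hat\nu_j)=j+\hf
\end{equation}
in $[N\kappa(2E_-/3),N\kappa(2E_+/3)]$; it exists and is unique for large $n$. Otherwise let
\begin{equation}\label{nuedge}
\hat\nu_j=N\kappa(\hat E_j)+\frac{\D'(\hat E_j)}{48\pi N\,\D(\hat E_j)\,\theta'(\hat E_j)}+\frac{S(n-j-\hf)-S(j+\hf)}{2\pi}.
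\end{equation}

\begin{theorem}\label{T2}
Modulo integers, the zeros of $D_n(\beta)$ are the points $\hf+i\nu_j$, $j=0,\dots,n-1$, where the $\nu_j$ are real and $\nu_j=\hat\nu_j+O(n^{-3})$ uniformly in $j$. Moreover,
\begin{equation}\label{allbeta}
\frac{D_n(\beta)}{D_n(0)}=\prod_{j=0}^{n-1}\frac{\cosh\pi(\hat\nu_j+i\beta)}{\cosh\pi\hat\nu_j}\,\big[1+O(n^{-2})\big]
\end{equation}
uniformly for all $\beta\in\mathbb C$ at distance at least $1/n$ from the zeros of this product.
\end{theorem}

The papers \cite{IK,C,CD} use Riemann--Hilbert analysis. We start instead from the differential operator that commutes with the truncated Hermite kernel. It is due to Gr\"unbaum \cite{Gr}; see \cite{BE} for a recent application. For the sine kernel, this route goes back to Slepian \cite{Sl} and to des Cloizeaux and Mehta \cite{dCM}, whose eigenvalue asymptotics already contain the phase of a Gamma function. Functional relations between Wronskians are a basic tool of Sibuya \cite{Si} and Voros \cite{V}. The appearance of a discriminant at the second WKB order is familiar in gauge theory \cite{HKK}.

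In Sections 2 and 3 we express the $\nu_j$ exactly through six Wronskians. In Section 4 we estimate each of them along a contour free of turning points. At the three values of $E$ where this fails, the maximum principle takes the place of a local model. Section 5 evaluates the resulting product.

\section{The commuting operator}

Let $\mathcal H\subset L^2(\mathbb R)$ consist of the functions $p(z)e^{-nz^2}$, where $p$ is a polynomial of degree less than $n$. Let $M$ be the compression to $\mathcal H$ of multiplication by the indicator of $(\lambda,\infty)$. Substituting $x=z\sqrt N$ and passing to an orthonormal basis gives
\[
D_n(\beta)/D_n(0)=\det\big(e^{i\pi\beta}(1-M)+e^{-i\pi\beta}M\big).
\]
The operator $Tf=Pf-N^{-2}(yf')'$ satisfies
\[
T\big(z^je^{-nz^2}\big)=\Big(\frac{j+1-n}{n}z^{j+1}+\text{lower powers}\Big)e^{-nz^2}.
\]
Thus $T$ preserves $\mathcal H$, and every eigenfunction in $\mathcal H$ has $\deg p=n-1$. In particular, the eigenspaces are one-dimensional. Because $y$ vanishes at $\lambda$, the operator is symmetric on $\mathcal H$ for the scalar products of both $L^2(\mathbb R)$ and $L^2(\lambda,\infty)$. So it has real eigenvalues $E_0<\dots<E_{n-1}$, and its real eigenfunctions $e_j$ diagonalize $M$. Consequently,
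\begin{equation}\label{product}
\frac{D_n(i\gamma)}{D_n(0)}=\prod_{j=0}^{n-1}\frac{\cosh\pi(\nu_j-\gamma)}{\cosh\pi\nu_j},\qquad
e^{2\pi\nu_j}=\frac{\int_{-\infty}^\lambda e_j^2\,dz}{\int_\lambda^\infty e_j^2\,dz}.
\end{equation}

\section{Wronskian identities}

For complex $E$ we study the equation
\begin{equation}\label{ode}
(yf')'=N^2(P-E)f.
\end{equation}
The Wronskian $W(f,h)=y(fh'-f'h)$ of two solutions is constant. Both exponents at $z=\lambda$ are zero, and there is a unique entire solution $\phi$ with $\phi(\lambda)=1$.

By the standard Liouville--Green theory at infinity \cite[Ch.~6]{O}, for $p=0,1,2,3$ there is a unique solution with
\begin{equation}\label{fp}
f_p(z)\sim z^{-1}\big(z^ne^{-nz^2}\big)^{(-1)^p},\qquad z\to\infty,\quad|\arg z-p\pi/2|\le\pi/2.
\end{equation}
It is entire in $E$. The asymptotics are locally uniform in $E$ and may be differentiated in $z$. We regard $f_p$ as a function on the plane cut along $y\in-i^p[0,\infty)$. Put
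\[
J_p(E)=W(\phi,f_p),\qquad\text{so that}\qquad f_p=J_p\,\phi\ln y+\text{an entire function of }z.
\]
Also put
\[
A(E)=iW(f_1,f_3)\ \text{ in }\Re y>0,\qquad B(E)=-iW(f_1,f_3)\ \text{ in }\Re y<0.
\]
By reflection, $J_3(E)=\overline{J_1(\bar E)}$, and $A$ and $B$ are real for real $E$.

\begin{lemma}
For all $E$,
\begin{equation}\label{ids}
A+B=2\pi J_1J_3,\qquad AJ_0=-BJ_2=2iN(J_1-J_3).
\end{equation}
\end{lemma}

\begin{proof}
On the ray $y\in i(0,\infty)$, the boundary value of $f_3$ from the right exceeds the one from the left by $2\pi iJ_3\phi$. Taking the Wronskian with $f_1$ gives the first identity.

By \eqref{fp}, $W(f_0,f_1)=W(f_0,f_3)=2N$ in $\Re y>0$. Therefore $2N(f_1-f_3)=W(f_1,f_3)f_0$ there. The same holds in $\Re y<0$ with $f_2$ in place of $f_0$. Now take Wronskians with $\phi$.
\end{proof}

To each of the six functions we assign a closed half-plane and an \emph{exceptional point} on its boundary:
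\[
\begin{array}{c|c|c|c|c|c}
J_0&J_1&J_2&J_3&A&B\\ \hline
\Re E\le E_-&\Im E\ge0&\Re E\ge E_+&\Im E\le0&\Re E\ge E_-&\Re E\le E_+\\
E_-&0&E_+&0&E_-&E_+
\end{array}
\]
These choices come from two observations, valid for $E$ in the corresponding half-plane.
\begin{itemize}
\item[(i)] For $J_p$, on the ray $y=i^pt$, $t\ge0$, we have $\Re[i^p(P-E)]\ge0$. For even $p$ this follows from the definition of $E_\pm$. For odd $p$ it follows from $\Re(i^pP)=t(\sigma+t^2)$.
\item[(ii)] For $A$, on the line $z=z_-+it$ we have $\Re y>0$ and $\Re(E-P)\ge0$. For $B$, on the line $z=z_++it$ we have $\Re y<0$ and $\Re(E-P)\le0$. Indeed, $\Re P(z_\pm+it)=E_\pm\pm t^2\sqrt{\lambda^2+3}$.
\end{itemize}
In each case $P-E$ has no zero on the ray or line unless $E$ is the exceptional point.

\begin{lemma}\label{nozero}
None of the six functions vanishes in its half-plane.
\end{lemma}

\begin{proof}
If $J_p=0$, then $f=f_p$ is entire and decays along the ray in (i). On this ray \eqref{ode} reads $(tf_t)_t=N^2i^p(P-E)f$. Hence
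\[
\int_0^\infty t|f_t|^2dt+N^2\int_0^\infty i^p(P-E)|f|^2dt=0,
\]
which contradicts (i). If $A=0$ or $B=0$, then $f=f_1$ decays at both ends of the line in (ii), and $\int y|f_t|^2dt=N^2\int(P-E)|f|^2dt$. Taking real parts contradicts (ii).
\end{proof}

\begin{proposition}\label{exact}
All the $E_j$ lie in $(E_-,E_+)$, and $A,B>0$ on $[E_-,E_+]$. Define continuous real functions $\nu$ and $\Theta$ on this interval by
\begin{equation}\label{nuTheta}
e^{2\pi\nu}=A/B,\qquad e^{2\pi i\Theta}=-J_3/J_1.
\end{equation}
Then $\nu_j=\nu(E_j)$ and $\Theta(E_j)\in\mathbb Z+\hf$.
\end{proposition}

\begin{proof}
Normalize $e_j$ so that its polynomial factor is monic. At $E=E_j$ we then have $f_0=f_2=e_j$, so $J_0=J_2=0$. Lemma \ref{nozero} gives $E_-<E_j<E_+$, and \eqref{ids} gives $J_1=J_3$ at $E_j$.

Let a dot denote $\partial/\partial E$. By \eqref{ode}, $W(e_j,\dot f_p)'=-N^2e_j^2$ for $p=0,2$. Integrating,
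\[
N^2\int_\lambda^\infty e_j^2\,dz=e_j(\lambda)\dot J_0(E_j),\qquad
N^2\int_{-\infty}^\lambda e_j^2\,dz=-e_j(\lambda)\dot J_2(E_j).
\]
Differentiating $AJ_0+BJ_2=0$ at $E_j$, we get $e^{2\pi\nu_j}=-\dot J_2/\dot J_0=A/B$. Finally, on $[E_-,E_+]$ the functions $A$ and $B$ are real and nonzero, and $A+B=2\pi|J_1|^2>0$. Their ratio is positive at $E_j$, so both are positive.
\end{proof}

\section{Asymptotic analysis of the differential equation}

We call an analytic function depending on $N$ \emph{regular} at a point if it has the form
\[
Nh_0+N^{-1}h_1+O(N^{-3})
\]
uniformly in a fixed complex neighborhood of that point, with $h_0,h_1$ analytic and independent of $N$. The coefficients are unique, and by Cauchy's formula the expansion may be differentiated.

\subsection{The Wronskians away from the exceptional points}

\begin{lemma}\label{wkb}
Near each non-exceptional point of the corresponding half-plane,
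\[
J_p^2=(-1)^p\frac N\pi\,e^{NI_p+L_p/N+O(N^{-3})},\qquad A=2N\epsilon_A\,e^{NI_A+L_A/N+O(N^{-3})},
\]
and similarly for $B$. Here $\epsilon_A,\epsilon_B$ are constants of modulus one, and $I,L$ are the integrals \eqref{IL} below.
\end{lemma}

\begin{proof}
Let $s=\ln y$ and $d\xi=\sqrt R\,ds=\sqrt Q\,dz$. Equation \eqref{ode} is $f_{ss}=N^2Rf$, and the substitution $f=R^{-1/4}v(\xi)$ turns it into
\begin{equation}\label{psi}
v''=(N^2+\psi)v,\qquad\psi=\frac{R_{ss}}{4R^2}-\frac{5R_s^2}{16R^3}.
\end{equation}
Suppose that a contour $\mathcal C$ avoids the zeros of $R$, that it starts and ends at infinity in directions $i^p$ with $p$ of the same parity, and that $\Re\,d\xi\ge c_0|d\xi|$ along it with $c_0>0$. Then $\psi$ is bounded on $\mathcal C$ and is $O(\xi^{-2})$ at the ends.

Let $v_+\sim e^{-N\xi}$ at the final end and $v_-\sim e^{N\xi}$ at the initial end. The function $h=e^{N\xi}v_+$ solves
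\[
h(\xi)=1+\frac1{2N}\int_\xi^{\infty}\big(1-e^{2N(\xi-\xi')}\big)\psi(\xi')h(\xi')\,d\xi'.
\]
The Wronskian $v_+v_-'-v_+'v_-$ equals $2N$ times the limit $1+\frac1{2N}\int_{\mathcal C}\psi h\,d\xi$ of $h$ at the initial end. Iterate the equation. The terms of degree at least three in $\psi$ are $O(N^{-3})$. So is the part of the quadratic term that contains the exponential, since $\Re\,d\xi\ge c_0|d\xi|$. The limit is therefore $\exp\{\frac1{2N}\int_{\mathcal C}\psi\,d\xi+O(N^{-3})\}$.

Let $f_\pm$ be the multiples of $R^{-1/4}v_\pm$ normalized as in \eqref{fp} at their respective ends, and let $\epsilon_\pm$ be the limits of $R^{1/4}/z$ there. We obtain
\begin{equation}\label{Wpm}
W(f_+,f_-)=2N\epsilon_+\epsilon_-\,e^{NI+L/N+O(N^{-3})},
\end{equation}
where, with $z_1$ and $z_2$ tending to the two ends,
\begin{equation}\label{IL}
I=\lim\Big[\int_{z_1}^{z_2}\sqrt Q\,dz-\frac{(-1)^p}2\sum_{r=1,2}(z_r^2-\ln z_r)\Big],\qquad L=\frac12\int_{\mathcal C}\psi\,d\xi.
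\end{equation}
The branches of $\ln z_r$ do not affect \eqref{Wpm}, as $N$ is even. We use principal values.

For $A$ and $B$ take the vertical lines in (ii), with $d\xi=\sqrt{-Q}\,dt$. By (ii), $-Q=(E-P)/y$ avoids $(-\infty,0]$, and $-Q\sim t^2$ at the ends. So the hypothesis on $\mathcal C$ holds, and it persists for nearby $E$. This gives the formulas for $A$ and $B$.

For $J_p$ take the parabola $y=i^pt^2$, $t\in\mathbb R+i\eta$, with $\eta>0$ small. On it
\[
\sqrt R=t\,\chi(t),\qquad d\xi=2\chi(t)\,dt,\qquad\chi=\sqrt{i^p(P-E)}.
\]
For real $t$ the radicand is nonzero and has nonnegative real part, by (i). It is asymptotic to $t^6$ at infinity. Hence $|\arg\chi|\le3\pi/8$ for small $\eta$ and nearby $E$, as required. Since $\arg t$ tends to $0$ at the final end and to $\pi$ at the initial end, we have $\epsilon_+=i^{-p}$ and $\epsilon_-=i^{1-p}$.

The parabola winds once around $\lambda$. Near its initial end, $f_-=f_p$ and $f_+=f_p+2\pi iJ_p\phi$. Thus $W(f_+,f_-)=2\pi iJ_p^2$, and \eqref{Wpm} gives the result.
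\end{proof}

\subsection{The functions $\nu$ and $\Theta$}

For $E\in(E_-,E_+)$ the integrals $I_A,I_B,L_A,L_B$ are real, by the symmetry $t\mapsto-t$. The only branch points of $\sqrt Q$ between the two vertical lines are $b$ and $\lambda$. Collapsing the contours onto the segment between these points gives $I_A-I_B=2\pi\kappa$. Hence $\nu$ is regular on $(E_-,E_+)$, and
\begin{equation}\label{nuexp}
\nu=N\kappa+N^{-1}\kappa_1+O(N^{-3}),\qquad\kappa_1=(L_A-L_B)/2\pi.
\end{equation}

Next let $E\in[E_-,E_+]\setminus\{0\}$. Collapsing the parabola onto the ray gives
\[
I_1=2\lim_{z\to\infty}\Big[\int_\lambda^z\sqrt Q\,dz+\hf(z^2-\ln z)\Big],
\]
where $\sqrt Q\sim-z$ is analytic in the upper half-plane. We may move the path to $(\lambda,\infty)$. There $\sqrt Q$ is real, except on $(\max(b,\lambda),c)$, where it equals $-i\sqrt{-Q}$. Therefore $\Im I_1=-2\pi\theta$. Since $e^{2\pi i\Theta}=-|J_1|^2/J_1^2$, Lemma \ref{wkb} yields
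\begin{equation}\label{Thexp}
\Theta=N\theta+N^{-1}\theta_1+O(N^{-3}),\qquad\theta=\frac{I_3-I_1}{4\pi i},\quad\theta_1=\frac{L_3-L_1}{4\pi i},
\end{equation}
up to an additive integer on each of the intervals $[E_-,0)$ and $(0,E_+]$. Because $e^{4\pi i\Theta}=J_3^2/J_1^2$, the expansion holds in complex neighborhoods of these points. We normalize $\Theta$ so that the integer is zero on $(0,E_+]$.

\begin{lemma}\label{bilinear}
On each of the intervals $(E_-,0)$ and $(0,E_+)$, the function $\theta_1\kappa'-\kappa_1\theta'$ is a constant multiple of $\D'/\D$.
\end{lemma}

\begin{proof}
On the elliptic curve of $\sqrt R$ consider the differentials $\omega=dz/\sqrt R$ and $\omega_1=\psi\,d\xi$. The first is holomorphic. The second has poles only at the four branch points, and has no residues. The contours for $A,B,J_1,J_3$ all join the same two points over infinity, and $\partial_E\sqrt Q\,dz=-\omega/2$. Thus, up to numerical factors, $(\kappa',\kappa_1)$ are the periods of $(\omega,\omega_1)$ over one cycle, and $(\theta',\theta_1)$ are their periods over another.

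By Riemann's bilinear relation, $\theta_1\kappa'-\kappa_1\theta'$ is a locally constant multiple of the sum of the residues of $(\int\omega)\,\omega_1$. Integration by parts in \eqref{psi} shows that, modulo an exact differential,
\[
\omega_1=\frac{R_{ss}\,ds}{24R^{3/2}}=\frac{(yR''+R')\,dz}{24R^{3/2}},
\]
where primes on $R$ denote $\partial_z$. Let $y_1,\dots,y_4$ be the roots of $R$ as a polynomial in $y$. In the local parameter $\sqrt{y-y_r}$, the residue at $y_r$ is $(y_rR''+R')/(6R'^2)$, evaluated at $y_r$.

Now $\sum_r1/R'(y_r)=0$, and $\partial_Ey_r=y_r/R'(y_r)$. So six times the sum of the residues is
\[
\sum_r\frac{R''(y_r)}{R'(y_r)}\,\partial_Ey_r=\sum_{r\ne r'}\frac{2\,\partial_Ey_r}{y_r-y_{r'}}=\frac{\D'}{\D}.\qedhere
\]
\end{proof}

\subsection{A factorization lemma}

The next lemma deals with all three exceptional points.

\begin{lemma}\label{gamma}
Let $U,V,Z,m$ be analytic functions of $\tau$ in a fixed disc about $0$, depending on $N$, with $UV=Z\cos\pi m$. Assume the following.
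\begin{itemize}
\item[(a)] $Z$ has no zeros, and $Z'/Z$ and $m$ are regular. The leading coefficient $m_0$ of $m$ satisfies $m_0(0)=0$ and $m_0'(0)>0$.
\item[(b)] $U\ne0$ for $\Re\tau\ge0$, and $U'/U$ is regular at all such points except possibly $0$. The same holds for $V$ when $\Re\tau\le0$.
\end{itemize}
Then $H=N^{-m}\Gamma(\hf+m)U$ is analytic and zero-free in a fixed disc about $0$ for large $N$, and $H'/H$ is regular at $0$.
\end{lemma}

\begin{proof}
Choose $\delta$ so small that $m_0'\ne0$ and $|m_0(\tau)-m_0'(0)\tau|\le m_0'(0)|\tau|/10$ for $|\tau|\le2\delta$. For large $N$ the zeros of $\cos\pi m$ in this disc are simple, and those where $m=\pm(l+\hf)$, $l\ge0$, lie in $\pm\Re\tau>0$. By (b), $U$ has simple zeros exactly at the poles of $\Gamma(\hf+m)$. So $H$ is analytic and zero-free.

On the right half of the circle $|\tau|=\delta$ we have $|\arg m|\le3\pi/4$ and $|m|\asymp N$. There Stirling's formula
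\begin{equation}\label{stirling}
\ln\frac{N^{-m}\Gamma(\hf+m)}{\sqrt{2\pi}}=m\ln\frac mN-m-\frac1{24m}+O(m^{-3})
\end{equation}
shows that $H'/H$ is regular. On the left half the same argument applies to
\[
H=\frac{\pi Z}{N^{m}\,\Gamma(\hf-m)\,V}.
\]
Hence $H'/H=Nh_0+N^{-1}h_1+O(N^{-3})$ on the whole circle.

The analytic functions $H'/(NH)$ converge uniformly to $h_0$ on the circle. By the maximum principle they converge in the disc, so $h_0$ extends analytically. The functions $N(H'/H-Nh_0)$ extend $h_1$ in the same way. A last use of the maximum principle bounds the remainder inside the disc.
\end{proof}

\subsection{The point $E=0$}

By \eqref{ids} and \eqref{nuTheta}, $J_1J_3=\pi^{-1}\sqrt{AB}\cosh\pi\nu$. Apply Lemma \ref{gamma} with $\tau=-iE$, $m=-i\nu$, $U=J_1$ and $V=J_3$. Its hypotheses follow from Lemmas \ref{nozero} and \ref{wkb} and from \eqref{nuexp}. For real $E$ we have
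\[
H=N^{i\nu}\Gamma(\hf-i\nu)J_1,\qquad e^{2\pi i(\Theta-g(\nu))}=-\overline H/H.
\]
So $\Theta-g(\nu)$ is analytic in a fixed disc about $0$, and its derivative is regular there. By \eqref{stirling},
\begin{equation}\label{gexp}
g(u)=-\frac1\pi\Big(u\ln\frac{|u|}N-u+\frac1{24u}\Big)+O(|u|^{-3}),\qquad u\to\pm\infty.
\end{equation}
This also holds in sectors about the real axis, with $|u|$ read as $\pm u$. It shows that $\Theta-g(\nu)$ is regular at small positive $E$. By integration, it is regular in the disc.

Its leading coefficient is $\theta+(\kappa\ln|\kappa|-\kappa)/\pi$ for $E>0$. For $E<0$ it differs from this expression by a constant, which comes from the undetermined integer in \eqref{Thexp}. Since $\theta$ is continuous at $0$, the constant vanishes. The integer is then $O(1/N)$, so it vanishes as well. Thus \eqref{Thexp} holds on both intervals, and $\Theta-g(\nu)$ is regular on all of $(E_-,E_+)$.

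Now use $k=\nu/N$ as the variable. By \eqref{nuexp}, $E=E(k)-N^{-2}\kappa_1/\kappa'+O(N^{-4})$, so this change preserves regularity:
\[
\Theta=g(Nk)+Nh_0(k)+N^{-1}h_1(k)+O(N^{-3}),
\]
with $h_0,h_1$ analytic on $(\kappa_-,\kappa_+)$. For $k\ne0$, formulas \eqref{Thexp} and \eqref{gexp} and Lemma \ref{bilinear} give
\[
h_0=\vartheta,\qquad h_1=\theta_1-\frac{\kappa_1\theta'}{\kappa'}+\frac1{24\pi k}=C_\pm\frac d{dk}\ln\D(E(k))+\frac1{24\pi k},
\]
where $C_\pm$ is the constant of Lemma \ref{bilinear} for $\pm k>0$. In particular, $\vartheta$ is analytic. Since $h_1$ has no pole at $0$, both constants equal $-1/(48\pi)$. We have proved that
\begin{equation}\label{quant}
\theta_1\kappa'-\kappa_1\theta'=-\frac{\D'}{48\pi\D},\qquad\Theta(E)=\Phi_n(\nu(E))+O(N^{-3}).
\end{equation}
The second formula is uniform on compact subsets of $(E_-,E_+)$ and may be differentiated in $E$.

\begin{lemma}\label{Xbound}
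For each compact interval $\Omega\subset(\kappa_-,\kappa_+)$ there are $c_0,C,\eta>0$ such that, for large $N$, the following holds. On $N\Omega$ we have $c_0\le\Phi_n'\le C\ln N$. For $\Re u\in N\Omega$ and $0\le\Im u\le\eta N$,
\[
|X(u)|\le e^{-c_0\Im u},\qquad|X(u)|\le\big(C(1+|u|)/N\big)^{2\Im u}.
\]
\end{lemma}

\begin{proof}
The reflection formula and the inequality $|\cosh\pi u|\le\cosh(\pi\Re u)$ give
\[
\bigg|\frac{\Gamma(\hf-iu)}{\Gamma(\hf+iu)}\bigg|\le\bigg|\frac{\Gamma(\hf-iu)}{\Gamma(\hf-i\Re u)}\bigg|^2.
\]
Hence $\ln|X(u)|\le-2\pi\int_0^{\Im u}r(\Re u+it)\,dt$, where
\[
r(u)=\Re\Big[\frac{\ln N}\pi-\frac1\pi\frac{\Gamma'}{\Gamma}(\hf-iu)+\vartheta'(u/N)-\frac{\ell''(u/N)}{48\pi N^2}\Big].
\]
On the real axis $r=\Phi_n'$. Throughout the rectangle, $r=\pi^{-1}\ln(N/(1+|u|))+O(1)$. This proves the upper bound on $\Phi_n'$ and the last inequality. It also gives $r\ge1$ for $|u|\le\delta N$ if $\delta$ is small.

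For $|u|\ge\delta N$ we have $r=\Re\frac d{dk}\theta(E(k))+O(1/N)$ at $k=u/N$. As $\theta'/\kappa'>0$ on the real axis, this is bounded below by a positive constant when $\eta$ is small.
\end{proof}

By \eqref{nuexp}, \eqref{Thexp}, \eqref{quant} and Lemma \ref{Xbound}, $\Theta$ is strictly increasing on $[E_-,E_+]$ for large $n$. Moreover, $\Theta(E_-)=O(1/N)$ and $\Theta(E_+)=n+O(1/N)$. So it takes a value in $\mathbb Z+\hf$ at exactly $n$ points, and Proposition \ref{exact} gives
\begin{equation}\label{label}
\Theta(E_j)=j+\hf,\qquad j=0,\dots,n-1.
\end{equation}
Since $\Theta/N\to\theta$ uniformly, we have $E_j=\hat E_j+o(1)$ uniformly in $j$. When $\hat E_j$ stays in a compact subset of $(E_-,E_+)$, formula \eqref{quant} and Lemma \ref{Xbound} show that $\nu_j$ is within $O(N^{-3})$ of the root of \eqref{nubulk}.

\subsection{The points $E_\pm$}

Here we use $x=\Theta/N$ as the variable and put $\hat E=\theta^{-1}(x)$. On compact subsets of $(E_-,E_+)\setminus\{0\}$, formulas \eqref{nuexp}, \eqref{Thexp} and \eqref{quant} give
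\begin{equation}\label{nux}
\nu=N\kappa(\hat E)+\frac{\D'(\hat E)}{48\pi N\D(\hat E)\theta'(\hat E)}+O(N^{-3}).
\end{equation}
Near $E_+$ put $m=n-\Theta$. By \eqref{ids},
\[
BJ_2=-4iN(-1)^nJ_1e^{\pi i\Theta}\cos\pi m.
\]
Lemma \ref{gamma} applies with $\tau=E_+-E$, $U=B$ and $V=J_2$, because $\theta(E_+)=1/2$ and $\theta'(E_+)>0$. Since $A'/A$ is regular at $E_+$, the function
\[
\ln\frac{\sqrt{2\pi}A}H=2\pi\nu-S(m)-\Big[m\ln\frac mN-m-\frac1{24m}\Big]
\]
has a regular derivative in a disc about $E_+$. The function itself is regular at the points $E<E_+$ of this disc, and hence in the whole disc.

As $m=N(\hf-x)$, the bracket is exactly of the form $Nh_0(x)+N^{-1}h_1(x)$. Therefore $\nu-S(m)/2\pi$ has this form up to $O(N^{-3})$, uniformly for $m\ge1/2$ in the disc. Fixing $x<1/2$, we see that the coefficients are those of \eqref{nux}. So \eqref{nux} holds uniformly for $m\ge1/2$ near $E_+$ once $S(n-\Theta)/2\pi$ is added to its right-hand side.

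At $E_-$ we argue in the same way with $\tau=E-E_-$, $m=\Theta$, $U=A$ and $V=J_0$. The term to be added is now $-S(\Theta)/2\pi$. Each of the two added terms is $O(N^{-3})$ away from its own endpoint. In view of \eqref{label}, this proves that $\nu_j=\hat\nu_j+O(n^{-3})$ in the case \eqref{nuedge}.

\subsection{Proof of Theorem \ref{T2}}

The statement about the zeros follows from \eqref{product} and the last two subsections. Let $d_j$ be the distance from $\gamma=-i\beta$ to $\hat\nu_j+i(\hf+\mathbb Z)$. Replacing $\nu_j$ by $\hat\nu_j$ changes the $j$th factor of \eqref{product} by the factor
\begin{equation}\label{replace}
1+O\big(n^{-3}(1+d_j^{-1})\big).
\end{equation}
By Lemma \ref{Xbound}, the numbers \eqref{nubulk} are spaced at least $1/(C\ln N)$ apart. The numbers \eqref{nuedge} equal $N\kappa(\hat E_j)+O(1)$, and $\kappa'/\theta'$ is bounded below outside $[E_-/2,E_+/2]$. So any unit interval contains $O(1)$ of them. If all $d_j\ge1/n$, it follows that $\sum_jd_j^{-1}=O(n)$, which proves \eqref{allbeta}. \qed

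\section{Evaluation of the Hankel determinant}

\subsection{Proof of Theorem \ref{T1}}

Choose a compact interval $\Omega'\subset(\kappa_-,\kappa_+)$ containing $\Omega$ and $0$ in its interior, and apply Lemma \ref{Xbound} to it. Since $X(u)^{-1}=\overline{X(\bar u)}$, the bounds on $\Pi_n$ follow at once.

Let $u_j\in N\Omega'$ be the root of $\Phi_n(u_j)=j+\hf$. If $j+\hf$ lies above or below the range of $\Phi_n$ on $N\Omega'$, put $u_j=+\infty$ or $u_j=-\infty$, respectively. Define
\[
\Delta(\gamma)=\prod_{j=0}^{n-1}\frac{\cosh\pi(u_j-\gamma)}{\cosh\pi u_j},
\]
where a factor with $u_j=\pm\infty$ means $e^{\mp\pi\gamma}$. We first evaluate $\Delta$ for $|\Im\gamma|<1/2$. Set
\[
K(u)=\pi\tanh\pi u-\pi\tanh\pi(u-\gamma).
\]
The logarithm of the $j$th factor is $-\pi\gamma+\int_{u_j}^\infty K\,du$. Outside $N\Omega'$ the function $K$ is exponentially small in $n$ and decays exponentially in $u$. For $u\in N\Omega'$, the number of $j$ with $u_j\le u$ is, almost everywhere,
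\[
\lfloor\Phi_n+\hf\rfloor=\Phi_n-\frac1{2\pi i}\big[\ln(1+X)-\ln(1+X^{-1})\big],
\]
with principal logarithms. Hence, up to an exponentially small error,
\begin{equation}\label{split}
\ln\Delta=-\pi n\gamma+\int_{N\Omega'}K\Phi_n\,du-\frac1{2\pi i}\int_{N\Omega'}K\big[\ln(1+X)-\ln(1+X^{-1})\big]du.
\end{equation}

In the term containing $\ln(1+X)$, move the contour up to a height between $\eta N/2$ and $\eta N$, at distance at least $1/4$ from the poles of $K$. This is allowed because $|X|<1$ above the real axis. On the top side $X$ is exponentially small. On the vertical sides $K$ is exponentially small, while $|\ln(1+X)|\le C(1+|\ln\Im u|)$.

The poles at $u=i(l+\hf)$ contribute nothing, since $X$ vanishes there. The poles at $u=\gamma+i(l+\hf)$ have residue $-1$ and contribute $\ln(1+X(u))$ to $\ln\Delta$. The term containing $X^{-1}$ is treated symmetrically in the lower half-plane. The poles with $l>\sqrt n$ contribute $O(e^{-c_0\sqrt n})$. So the last term of \eqref{split} equals $\ln\Pi_n(\gamma)+O(n^{-2})$.

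For the first integral in \eqref{split}, write
\[
K(u)=2\pi\int_0^\gamma\varrho(u-t)\,dt,\qquad\varrho(u)=\frac\pi{2\cosh^2\pi u}.
\]
Here $\varrho$ is an even probability density of variance $1/12$. In the contribution of $g$ we may extend the integral to $\mathbb R$ at an exponentially small cost. By the appendix,
\begin{equation}\label{barnes}
\int_{\mathbb R}Kg\,du=\gamma^2\ln N+\ln\big[G(1+i\gamma)G(1-i\gamma)\big].
\end{equation}
The remaining part $\Lambda=\Phi_n-g$ is analytic in a neighborhood of $N\Omega'$ of width proportional to $N$, and $\Lambda^{(4)}=O(N^{-3})$ there. Shifting the path to $\Im u=\Im t$ and using Taylor's formula, we find
\[
\int_{N\Omega'}\varrho(u-t)\Lambda(u)\,du=\Lambda(t)+\frac{\Lambda''(t)}{24}+O(N^{-3}).
\]
Integration over $t$ gives
\[
\int_{N\Omega'}K\Lambda\,du=2\pi N^2\int_0^k\vartheta\,dt+F_1(k)-F_1(0)+O(N^{-2}).
\]
By \eqref{taylor}, $F_1(0)=0$. Also $\pi n\gamma=2\pi N^2k/4$. Collecting the terms,
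\begin{equation}\label{Delta}
\Delta(\gamma)=G(1+\beta)G(1-\beta)N^{-\beta^2}e^{N^2F_0(k)+F_1(k)}\,\Pi_n(\gamma)\big[1+O(n^{-2})\big].
\end{equation}
All the estimates are uniform for $|\Im\gamma|<1/2$. By continuity, \eqref{Delta} holds for $|\Im\gamma|\le1/2$.

It remains to compare $\Delta$ with \eqref{product}. By Section 4, $\nu_j/N=\kappa(\hat E_j)+o(1)$ uniformly in $j$. So the factors with $u_j=\pm\infty$ agree with those of \eqref{product} up to exponentially small relative errors. For the other factors, $\nu_j=u_j+O(n^{-3})$. Let $d$ be the distance from $\gamma$ to the nearest point $u_j\pm i/2$. The estimate \eqref{replace} and the spacing of the $u_j$ give, for $d>0$,
\[
D_n(\beta)/D_n(0)=\Delta(\gamma)\big[1+O(n^{-2}+n^{-3}d^{-1})\big].
\]
If $d\ge1/n$, this proves \eqref{main}, as $\Pi_n$ is bounded. If $0<d<1/n$, then one of the factors of $\Pi_n$ with $l=0$ is $O(d\ln n)$. Indeed, $X(u_j)=-1$, and $\Phi_n'=O(\ln N)$ for $|\Im u|\le1/4$. The other factors have a bounded product, so $n^{-3}d^{-1}\Pi_n=O(n^{-3}\ln n)$, and \eqref{main} follows again. The case $d=0$ follows by continuity. \qed

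\subsection{Proof of Corollary \ref{Cor}}

(a) The last inequality of Lemma \ref{Xbound} gives
\[
\Pi_n=1+O\big(((1+|\beta|)/n)^{1-2|\Re\beta|}\big).
\]
By \eqref{taylor}, $F_1(k)=O(k)$ and
\[
F_0(k)=-(\arcsin\lambda+\lambda\sqrt\sigma)k+k^2\ln(4\sigma^{3/2})+\frac{\lambda(15+2\lambda^2)}{6\sigma^{3/2}}k^3+O(k^4).
\]
Substituting these in \eqref{main} gives the result.

(b) By \eqref{gexp}, $\Phi_n(u)=N\theta(E(u/N))+O(1/N)$ at the points occurring in $\Pi_n$. Therefore
\[
X\big(\gamma\pm i(l+\hf)\big)^{\pm1}=q^{2l+1}e^{\pm2\pi iN\theta(E)}\big[1+O((l+1)^2/N)\big].
\]
By Jacobi's triple product,
\[
\Pi_n=\frac{\sum_{l\in\mathbb Z}q^{l^2}e^{2\pi ilN\theta(E)}}{\prod_{l\ge1}(1-q^{2l})}\,\big[1+O(1/n)\big].
\]
Next, $e^{F_1(k)}=q^{-1/12}|k|^{1/6}\D(E)^{-1/24}$, and the classical expansion of $G$ gives
\[
\ln\big[G(1+i\gamma)G(1-i\gamma)\big]=-\gamma^2\ln|\gamma|+\tfrac32\gamma^2-\tfrac16\ln|\gamma|+2\zeta'(-1)+O(\gamma^{-2}).
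\]
The first two terms on the right, together with $\gamma^2\ln N$, cancel the contribution of $(t\ln|t|-t)/\pi$ to $N^2F_0$. What remains is the stated formula. \qed

\section{Appendix}

\subsection*{The integrals $\kappa$ and $\theta$}
We have $\kappa=\frac1{2\pi i}\oint\sqrt{1-z^2+E/y}\,dz$, where the contour encircles $b$ and $\lambda$. So $\kappa$ is analytic on $(E_-,E_+)$, and
\[
\kappa=\frac E{2\sqrt\sigma}\Big(1-\frac{3\lambda E}{4\sigma^2}+O(E^2)\Big).
\]
For $E\ne0$, differentiation of \eqref{periods} gives
\[
\kappa'=\frac1{2\pi}\bigg|\int_b^\lambda\frac{dz}{\sqrt R}\bigg|>0,\qquad\theta'=\frac1{2\pi}\int_{\max(b,\lambda)}^c\frac{dz}{\sqrt{-R}}>0.
\]
The second integral has finite positive limits at $E_\pm$. Clearly $\theta(E_-)=0$. The residue of $\sqrt Q$ at infinity shows that the integrals of $\sqrt{-Q}$ over the two intervals where $Q<0$ add up to $\pi/2$. Hence $\theta(E_+)=1/2$.

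For $E>0$, reduction to Legendre's form gives $\theta'/\kappa'=\mathbf K(1-\mu)/\mathbf K(\mu)$, where $\mathbf K$ is the complete elliptic integral with parameter
\[
\mu=\frac{(\lambda-b)(c-a)}{(c-b)(\lambda-a)}=\frac{2E}{\sigma^2}\Big(1-\frac{2+9\lambda+\lambda^3}{2\sigma^2}E+O(E^2)\Big).
\]
Thus $q=e^{-\pi\theta'/\kappa'}$ is the nome, $q=\frac\mu{16}(1+\frac\mu2+O(\mu^2))$, and $\pi\vartheta'(k)=\ln(k/q)$. The discriminant of $P$ is $4\sigma^2$. Together with the direct evaluation of $\theta(0)$, these facts give
\begin{equation}\label{taylor}
\begin{gathered}
\vartheta(0)=\frac14-\frac{\arcsin\lambda+\lambda\sqrt\sigma}{2\pi},\qquad\vartheta'(0)=\frac{\ln(4\sigma^{3/2})}\pi,\\
\vartheta''(0)=\frac{\lambda(15+2\lambda^2)}{2\pi\sigma^{3/2}},\qquad\ell(0)=\ln(16\sigma^3).
\end{gathered}
\end{equation}

\subsection*{Proof of \eqref{barnes}}
For $\Re z\ge0$ let $Y(z)=\int_{\mathbb R}\varrho(u)\ln\Gamma(\hf+z+iu)\,du$. We use
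\[
\int_{\mathbb R}\varrho(u)e^{-iut}du=\frac{t/2}{\sinh(t/2)},\qquad(\ln\Gamma)''(z)=\int_0^\infty\frac{te^{-zt}}{1-e^{-t}}\,dt.
\]
Combined with the Weierstrass product for $G$, they give
\[
Y''(z)=\int_0^\infty\frac{t^2e^{-zt}}{4\sinh^2(t/2)}\,dt=\sum_{l\ge1}\frac{2l}{(z+l)^3}=(\ln G)'''(1+z).
\]
As $z\to+\infty$, both $Y(z)$ and $(\ln G)'(1+z)$ equal $z\ln z-z+\hf\ln2\pi+o(1)$. Hence they coincide. For real $t$ it follows that
\[
2\pi\int_{\mathbb R}\varrho(u-t)g(u)\,du=2t\ln N+\frac d{dt}\ln\big[G(1+it)G(1-it)\big].
\]
Integration from $0$ to $\gamma$ proves \eqref{barnes} for real $\gamma$. Analytic continuation extends it to $|\Im\gamma|<1/2$.

\end{document}
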